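\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}

\title[Submanifolds with Pinched Ricci Curvature]{Finiteness and Flow Singularities for Compact Submanifolds with Pinched Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq3$ and every $\eps>0$, we prove that the compact $n$-dimensional submanifolds of Euclidean and spherical space forms satisfying the pointwise condition $\Ric\geq\eps(c+H^2)$ have only finitely many diffeomorphism types. No bound on the codimension, mean curvature, volume or diameter is assumed. The proof gives a uniform H\"older estimate for the Gauss map. In all large dimensions we also construct embedded spheres with $\Ric>(n-2)(c+H^2)$ whose mean curvature flow becomes singular without shrinking to a point. This disproves the mean curvature flow version of the Xu-Gu conjecture.
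\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
The study of submanifolds with pinched Ricci curvature goes back to Ejiri \cite{Eji79}, who in 1979 classified the compact, simply connected minimal submanifolds of dimension $n\geq4$ in the unit sphere with $\Ric\geq n-2$. Let $F^{n+m}(c)$ be the simply connected space form of curvature $c$, and let $H$ be the length of the normalized mean curvature vector of a submanifold $M^n$. Xu-Gu \cite{XG13} extended Ejiri's theorem to parallel mean curvature. For arbitrary mean curvature, $n\geq4$ and $c\geq0$, they showed that a compact submanifold with
\begin{equation}\label{XG}
\Ric>(n-2)(c+H^2)
\end{equation}
is homeomorphic to a sphere. Dajczer-Vlachos \cite{DV} treated the weak inequality, and Ge-Tao-Zhou went below the coefficient $n-2$ as follows.

\begin{thm}[\cite{GTZ}]\label{ThmGTZ}
Let $M^n$, $n\geq5$, be a compact, connected submanifold of $F^{n+m}(c)$, $c\geq0$, and let $2\leq k\leq[\frac n2]$. If
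$$\Ric\geq\Big(n-1-\frac{k(n-k)(n-2)}{k(n-2k)+n(k-1)(n-k)}\Big)(c+H^2),$$
then either $M$ is an Einstein product of round spheres $S^k\times S^{n-k}$, or $\pi_1(M)=0$ and $H_q(M;\mathbb Z)=H_{n-q}(M;\mathbb Z)=0$ for $1\leq q\leq k$.
\end{thm}

These topological results rest on the nonexistence of stable currents. They give information on homology, and their coefficients all exceed $n-3$. At the other extreme, Nash's embedding theorem shows that every compact manifold of positive Ricci curvature satisfies such an inequality with some small positive coefficient. It is therefore natural to ask what an arbitrary fixed coefficient says about the topology and the smooth structure. Our main theorem answers this question.

For $c>0$ we regard $F^{n+m}(c)$ as a round hypersphere, so that $M$ is always immersed in some $\R^N$. The Gauss map assigns to $x\in M$ the orthogonal projection $P(x)$ of $\R^N$ onto the tangent space at $x$. Matrices carry the Hilbert-Schmidt norm.

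\begin{thm}\label{ThmA}
Let $n\geq3$ and $\eps>0$. Up to diffeomorphism, only finitely many compact, connected manifolds $M^n$ admit an immersion $f:M^n\to F^{n+m}(c)$, for some $m\geq1$ and $c\geq0$, such that
\begin{equation*}\label{Pinch}
\Ric\geq\eps\,(c+H^2)\tag{$*$}
\end{equation*}
at every point. Moreover, there are $\gamma\in(0,1)$ and $C>0$, depending only on $n$ and $\eps$, such that every such immersion satisfies
\begin{equation}\label{Holder}
\Vol(M)\geq C^{-1}D^n,\qquad |P(x)-P(y)|\leq C\Big(\frac{d(x,y)}{D}\Big)^{\gamma}\quad\mbox{for all } x,y\in M,
\end{equation}
where $d$ and $D$ are the intrinsic distance and diameter.
\end{thm}

If the ratio of the maximum to the minimum of $c+H^2$ is also bounded, finiteness can be deduced from Cheeger's theorem \cite{Che70}. The difficulty is that \eqref{Pinch} only compares curvatures at one point. For Euclidean hypersurfaces, \eqref{Pinch} amounts to convexity with pinched principal curvatures. The Gauss map is then quasiconformal, as exploited by Hamilton \cite{Ham94}; see also Simon's H\"older estimate for surfaces \cite{Sim77}. In higher codimension there is no convexity, and the sectional curvature may change sign. Three natural weakenings of \eqref{Pinch} do not imply finiteness.
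\begin{itemize}
\item[(1)] The condition $\Ric>0$ is not enough. It is satisfied by the lens spaces and, for $n\geq4$, by the examples of Sha-Yang \cite{SY91} with unbounded Betti numbers.
\item[(2)] For $n\geq4$, the Ricci curvature cannot be replaced by the scalar curvature $\rho$. For the product of $S^2(r)$ with any compact Euclidean submanifold of dimension $n-2$, we have $\rho/H^2\to n^2/2$ as $r\to0$.
\item[(3)] The intrinsic consequence $\Ric\geq\eps'|\operatorname{Rm}|$ of \eqref{Pinch} is not enough. Infinitely many homotopy types of Aloff-Wallach spaces have uniformly pinched positive sectional curvature \cite{AW75,Hua81}.
\end{itemize}

For a compact, connected smooth manifold $M$, let $\eps(M)$ be the supremum of all $\eps>0$ for which $M$ has an immersion satisfying \eqref{Pinch}, and put $\eps(M)=0$ if there is none. The next corollary shows that these optimal pinching constants can accumulate only at $0$.

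\begin{cor}\label{CorA}
Let $n\geq3$. Every compact, connected $n$-manifold $M$ admitting positive Ricci curvature has $\eps(M)>0$. On the other hand, $\eps(M_i)\to0$ for every sequence of pairwise non-diffeomorphic compact, connected $n$-manifolds $M_i$.
\end{cor}

We now return to the coefficient $n-2$. Xu-Gu conjectured that a compact submanifold satisfying \eqref{XG} is diffeomorphic to a sphere. The mean curvature flow version of their conjecture (see \cite{XG13}, and \cite{LX20} for a survey of such problems) asserts more: the flow should shrink the submanifold to a round point or, if $c>0$, possibly converge to a totally geodesic sphere. For $c=0$ and $n\geq4$, the theorem of Andrews-Baker \cite{AB10} gives this conclusion when $\Ric>(n-1-\frac1{n-1})H^2$. Recently, Chow \cite{Chow26} proved convergence under a tensorial condition that goes beyond their scalar pinching. We show that convergence fails under \eqref{XG}, even when the induced metric is round.

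\begin{thm}\label{ThmB}
There exist $\kappa>0$ and $n_0$ with the following property. For every $n\geq n_0$ and $c\geq0$, there is a smooth embedding $f:S^n\to F^{n+5}(c)$ with
$$\Ric>(n-2+\kappa)(c+H^2)$$
whose mean curvature flow $f_t$ becomes singular in finite time, while the extrinsic diameter of $f_t(S^n)$ stays bounded away from zero. For $c=0$, the metric induced by $f$ has constant sectional curvature.
\end{thm}

We do not compute $\kappa$ or $n_0$. The examples are standard spheres, so they do not affect the diffeomorphism statement of the conjecture.

Section \ref{sec2} contains the preliminaries and the core lemmas, namely Lemma \ref{entropy} for Theorem \ref{ThmA} and Lemmas \ref{reduction} and \ref{surface} for Theorem \ref{ThmB}. The theorems and the corollary are proved in Section \ref{sec3}.

\section{Preliminaries}\label{sec2}
Let $f:M^n\to F^{n+m}(c)$ be an isometric immersion of a compact, connected manifold, with second fundamental form $\operatorname{II}$ and $S=|\operatorname{II}|^2$. If $c>0$, the squared mean curvature of $M$ in the surrounding Euclidean space is $c+H^2$. For Theorem \ref{ThmA} we may thus assume that $c=0$ and $f:M\to\R^N$. The Gauss equation $\rho=n^2H^2-S$ then shows that \eqref{Pinch} implies
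\begin{equation}\label{RicS}
\Ric\geq\eps H^2\geq\eps n^{-2}S.
\end{equation}
We also have $|P|^2=n$ and $|\nabla P|^2=2S$. In everything concerning Theorem \ref{ThmA}, $C$ denotes positive constants depending only on $n$ and $\eps$.

We begin with three known results. The first is Brendle's logarithmic Sobolev inequality, whose constant is sharp in every codimension.

\begin{lem}[\cite{Bre22}]\label{LS}
Let $M^n$ be compact and immersed in $\R^N$. If $t>0$ and $\psi\geq0$ is Lipschitz with $0<\int_M\psi^2\leq1$, then
$$\int_M\psi^2\Big(\log\psi^2+n+\frac n2\log(4\pi t)\Big)\leq t\int_M\big(4|\nabla\psi|^2+n^2H^2\psi^2\big).$$
\end{lem}

In \cite{Bre22} this is stated for $t=1$ and smooth positive functions, with the additional nonpositive term $(\int\psi^2)\log\int\psi^2$ on the right. The form above follows by scaling and approximation. Note that an immersion is a smooth limit of embeddings into a larger Euclidean space.

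Fix $x\in M$. Write the heat kernel with pole $x$ as $K_t=(4\pi t)^{-n/2}e^{-h}$, let $\mu_t$ be the probability measure with density $K_t$, and set
$$w(t):=\int_M\big(n-h-t|\nabla h|^2\big)\,d\mu_t,\qquad E(t):=t\,w'(t).$$

\begin{lem}\label{heat}
Let $M^n$ be compact and connected, with $\Ric\geq0$ and diameter $D$.
\begin{itemize}
\item[(1)] {\rm(Ni \cite{Ni04})} We have $w\geq0$ and
$$E(t)=2t^2\int_M\Big(\Big|\nabla^2h-\frac g{2t}\Big|^2+\Ric(\nabla h,\nabla h)\Big)d\mu_t.$$
\item[(2)] {\rm(Li-Yau \cite{LY86})} $t\int|\nabla h|^2d\mu_t\leq n/2$ and $K_{D^2}\leq C(n)/\Vol(M)$.
\item[(3)] {\rm(Cheeger-Yau \cite{CY81})} $K_t(y)\geq(4\pi t)^{-n/2}e^{-d(x,y)^2/4t}$.
\item[(4)] {\rm(\cite[Section 4.7]{BGL14})} The $\mu_t$-variance of a Lipschitz function $\psi$ is at most $2t\int|\nabla\psi|^2d\mu_t$.
\item[(5)] {\rm(Cheng \cite{Cheng75})} The first nonzero eigenvalue satisfies $\lambda_1\leq C(n)D^{-2}$.
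\end{itemize}
\end{lem}

\begin{lem}[{\cite[Chapter 11]{Pet16}}]\label{CG}
Fix $n$, $r>0$, $\Lambda>0$ and $\gamma\in(0,1)$. Consider the compact, connected Riemannian $n$-manifolds of diameter at most $1$ in which every point is the center of a chart defined on $B_r\subset\R^n$, such that $\frac12I\leq(g_{ij})\leq2I$ and such that the $C^{0,\gamma}$ norms of the $g_{ij}$ and the $C^{1,\gamma}$ norms of the transition maps are at most $\Lambda$. These manifolds have finitely many diffeomorphism types.
\end{lem}

The next lemma gives the H\"older estimate for graphs of small slope.

\begin{lem}\label{graph}
Let $n\geq3$ and $\eps>0$. There are $\delta_0,\gamma\in(0,\frac12)$, depending only on $n$ and $\eps$, with the following property. Let $u:B_r\subset\R^n\to\R^m$ be smooth with $|Du|\leq\delta_0$, and suppose that its graph satisfies \eqref{RicS}. Then for every constant matrix $L$ and all $x,y\in\overline B_{r/4}$,
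$$|Du(x)-Du(y)|^2\leq C\Big(\frac{|x-y|}r\Big)^{2\gamma}r^{-n}\int_{B_r}|Du-L|^2.$$
\end{lem}
\begin{proof}
We may assume $r=1$. Using Euclidean derivatives, put
$$\mathcal R_{ij}:=\langle\Delta u,u_{ij}\rangle-\sum_k\langle u_{ik},u_{jk}\rangle,\qquad \mathcal E:=\int_{B_1}|Du-L|^2.$$
The metric of the graph is $\delta_{ij}+O(\delta_0^2)$. Its second fundamental form is the normal part of $(0,u_{ij})$, and the tangential part of this vector has length at most $\delta_0|u_{ij}|$. By the Gauss equation,
$$\Ric_{ij}=\mathcal R_{ij}+O(\delta_0^2)|D^2u|^2,\qquad S=(1+O(\delta_0^2))|D^2u|^2,$$
with constants depending only on $n$. For small $\delta_0$, \eqref{RicS} therefore gives
\begin{equation}\label{linpinch}
C^{-1}|D^2u|^2I\leq\mathcal R\leq C|D^2u|^2I.
\end{equation}
With $\tilde u=u-Lx$, we have
$$\tr\mathcal R=\sum_i\partial_i\Big(\langle\tilde u_i,\Delta u\rangle-\sum_j\langle\tilde u_j,u_{ij}\rangle\Big).$$
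Multiply by the square of a cutoff function and integrate by parts. Then \eqref{linpinch} and the Cauchy-Schwarz inequality yield
\begin{equation}\label{Cacc}
\int_{B_{3/4}}|D^2u|^2\leq C\mathcal E.
\end{equation}

Differentiation shows that $\sum_i\partial_i\mathcal R_{ij}=\frac12\partial_j\tr\mathcal R$. Hence $\mathcal G:=\frac12(\tr\mathcal R)I-\mathcal R$ satisfies $\int\langle\mathcal G,DY\rangle=0$ for every compactly supported Lipschitz vector field $Y$. Let $x_0\in B_{1/2}$, $0<s\leq\frac18$, $\varrho=|x-x_0|$ and $b=n-2+2\gamma$. We take
$$Y=\vartheta\,\max\{\varrho,s\}^{-b}(x-x_0),$$
where $\vartheta$ is a standard cutoff function, equal to $1$ on $B_{1/8}(x_0)$ and supported in $B_{1/4}(x_0)$. Then
$$\langle\mathcal G,DY\rangle=\begin{cases}\frac{n-2}2\,s^{-b}\tr\mathcal R,&\varrho<s,\\[2pt] \varrho^{-b}\big(b\,\mathcal R(\partial_\varrho,\partial_\varrho)-\gamma\tr\mathcal R\big),&s<\varrho<\frac18.\end{cases}$$
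Since $b\geq1$, the second expression is nonnegative by \eqref{linpinch} if $\gamma=\gamma(n,\eps)$ is small. By \eqref{Cacc}, the region $\varrho\geq\frac18$ contributes at most $C\mathcal E$ in absolute value. Thus
$$\int_{B_s(x_0)}|D^2u|^2\leq Cs^{n-2+2\gamma}\mathcal E.$$
Morrey's Dirichlet growth theorem finishes the proof. Its constant does not depend on $m$, because it uses only the $L^2$ Poincar\'e inequality, which can be summed over components.
\end{proof}

We now prove the core lemma for Theorem \ref{ThmA}. By Lemma \ref{LS}, the entropy $w$ is controlled by the mean curvature. By \eqref{Pinch}, the mean curvature is in turn controlled by the derivative of $w$, except where $\nabla h$ is small. For $n\geq3$ this exceptional set can be cut out at small cost. The general idea of feeding Ricci pinching back into a monotonicity formula appears, in dimension three, in the work of Huisken-Koerber \cite{HK24}.

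\begin{lem}\label{entropy}
Let $M^n$, $n\geq3$, be compact, connected and immersed in $\R^N$ with $\Ric\geq\eps H^2$. There is $E_0=E_0(n,\eps)\in(0,1)$ such that, whenever $E(t)\leq E_0$,
$$w(t)+\int_M|P-\overline P|^2d\mu_t\leq CE(t)^{1/10},\qquad\mbox{where }\overline P:=\int_MP\,d\mu_t.$$
\end{lem}
\begin{proof}
By scaling we may assume $t=1$, and we drop $t$ from the notation. Put $v=|\nabla h|$ and $B=\nabla^2h-\frac12g$. Lemma \ref{heat} (1) gives
\begin{equation}\label{Ebound}
\int|B|^2d\mu\leq E,\qquad\int v^2H^2d\mu\leq E/\eps.
\end{equation}
Since $B\neq0$ at a maximum point of $h$, we have $E>0$. Let $s=E^{1/5}$ and $\Omega=\{v\leq s\}$.

First we estimate $\mu(\Omega)$. For $\zeta=(s^2+v^2)^{-5/4}$, the assumption $n\geq3$ gives
$$e^h\operatorname{div}(e^{-h}\zeta\nabla h)=\zeta\Big(\Delta h-v^2-\frac52\,\frac{\nabla^2h(\nabla h,\nabla h)}{s^2+v^2}\Big)\geq\zeta\Big(\frac14-v^2-C|B|\Big).$$
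The left side has $\mu$-integral zero. Distinguishing the cases $v^2\leq\frac18$ and $v^2>\frac18$, we see that $v^2\zeta\leq\frac18\zeta+2$. Also $\zeta\leq E^{-1/2}$, so $\int\zeta|B|\,d\mu\leq1$. It follows that $\int\zeta\,d\mu\leq C$, and hence
\begin{equation}\label{Omega}
\mu(\Omega)\leq Cs^{5/2}.
\end{equation}
Let $\chi=\min\{1,v/s\}$. From \eqref{Ebound} and \eqref{Omega} we obtain
\begin{equation}\label{chi}
\int\big(|\nabla\chi|^2+\chi^2H^2\big)d\mu\leq s^{-2}\Big(\int_\Omega|\nabla^2h|^2d\mu+\frac E\eps\Big)\leq Cs^{-2}\big(\mu(\Omega)+E\big)\leq Cs^{1/2}.
\end{equation}

Next, apply Lemma \ref{LS} to $\psi=\chi\sqrt{K}$. Since $4|\nabla\psi|^2=K|2\nabla\chi-\chi\nabla h|^2$, we get
$$\int\chi^2(n-h-v^2)\,d\mu\leq\int\big(4|\nabla\chi|^2+4v|\nabla\chi|+n^2\chi^2H^2-\chi^2\log\chi^2\big)d\mu\leq Cs^{1/2}.$$
Here we used that $\chi=1$ outside $\Omega$ and $v\leq s$ on $\Omega$. By Lemma \ref{heat} (2) and (4), the function $n-h$ has mean in $[0,w+\frac n2]$ and variance at most $n$. Therefore
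$$\int(1-\chi^2)(n-h-v^2)\,d\mu\leq\mu(\Omega)^{1/2}\|n-h\|_{L^2(\mu)}\leq Cs^{5/4}(w+1).$$
Adding the last two inequalities and choosing $E_0$ small, we obtain $w\leq Cs^{1/2}=CE^{1/10}$.

Finally, \eqref{RicS} implies $|\nabla(\chi P)|^2\leq C(|\nabla\chi|^2+\chi^2H^2)$. By \eqref{chi} and Lemma \ref{heat} (4), summed over the matrix entries, $\chi P$ has variance at most $Cs^{1/2}$. Since $\int|P-\chi P|^2d\mu\leq n\mu(\Omega)$, the same bound holds for $P$.
\end{proof}

The remaining two lemmas concern Theorem \ref{ThmB}. Let $U:\R^2\times[0,T]\to\R^l$ and $\phi:\R^2\times[0,T]\to\R$ be smooth, and put $g_{ij}=\delta_{ij}+\langle U_i,U_j\rangle$. We sum over repeated indices. The pair $(U,\phi)$ is called \emph{admissible} if
\begin{equation}\label{adm1}
U_t=g^{ij}U_{ij},\qquad\phi_t=g^{ij}\phi_{ij},
\end{equation}
and if for some constant $C_0$,
\begin{equation}\label{adm2}
|DU|+|D^2U|\leq C_0,\quad|D^2\phi|\leq C_0(1+|x|),\quad\tfrac12|x|^2\leq\phi(x,0)\leq C_0(1+|x|^2).
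\end{equation}
Thus the graph of $U$ moves by mean curvature and $\phi$ solves the heat equation along it. The following lemma shows that such a pair describes a rotationally symmetric flow of large dimension, all the way to its singular time. The use of a squared distance as a barrier is in the spirit of Ambrosio-Soner \cite{AS96}.

\begin{lem}\label{reduction}
Let $(U,\phi)$ be admissible and $k=n-2\geq1$. Let
$$f_t=(x,z,\xi):S^n\to\R^2\times\R^l\times\R^{k+1}$$
be a mean curvature flow, equivariant under $O(k+1)$ acting on the last $k+1$ coordinates of $S^n\subset\R^{n+1}$ and of the target. Set
$$\Phi:=k(T-t)-\tfrac12|\xi|^2,\qquad Z:=z-U(x,t).$$
Suppose that $\Phi=\phi(x,0)$ and $|Z|^2\leq k^{-1/2}$ at $t=0$. Then, as long as the flow exists and $t\leq T$,
$$\Phi\geq\tfrac12|x|^2,\qquad|\Phi-\phi(x,t)|\leq Ck^{-1/4}(1+|x|^2)^2,$$
where $C$ depends only on $T$ and $C_0$.
\end{lem}
\begin{proof}
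In this proof all constants depend only on $T$ and $C_0$. Let $\Box=\partial_t-\Delta$ be the heat operator of the flow, which annihilates $x$, $z$ and $\xi$. Put $Q^{ij}=\langle\nabla x^i,\nabla x^j\rangle$ and $q=|\nabla\xi|^2-k$. Note that $0\leq Q\leq I$.

An equivariant immersion has $\xi\neq0$ on every orbit of positive dimension. By continuity it is enough to compute at such points. There the tangent space is the orthogonal sum of the tangent space of the orbit and a $2$-plane, along which $d\xi$ is radial. Hence $q=|\nabla|\xi||^2\in[0,1]$, and
\begin{equation}\label{BoxPhi}
\Box\Phi=q,\qquad|\nabla\Phi|^2=|\xi|^2q=2\big(k(T-t)-\Phi\big)q.
\end{equation}
In particular $\Box(\Phi-\frac12|x|^2)=q+\tr Q\geq0$, which proves the first assertion.

Let $e_1,e_2$ be an orthonormal basis of the $2$-plane and let $J=(dx^i(e_j))$, so that $Q=JJ^{\top}$. Since $dz=DU\,dx+dZ$ and $|\nabla Z|\leq C$, orthonormality gives $|J^\top gJ-I|\leq C(|\nabla Z|+q)$. The symmetric matrices $J^\top gJ$ and $g^{1/2}Qg^{1/2}$ have the same eigenvalues. Consequently
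\begin{equation}\label{Qg}
|Q-g^{-1}|\leq C(|\nabla Z|+q).
\end{equation}
By \eqref{adm1} and \eqref{BoxPhi},
\begin{equation}\label{BoxZ}
\Box Z=(Q^{ij}-g^{ij})U_{ij},\qquad\Box(\Phi-\phi)=q+(Q^{ij}-g^{ij})\phi_{ij}.
\end{equation}
Using \eqref{BoxPhi}--\eqref{BoxZ} and $0\leq q\leq1$, we find $C_1\geq1$ such that
\begin{align*}
\Box|Z|^2&\leq C|Z|(|\nabla Z|+q)-2|\nabla Z|^2\leq C_1|Z|^2+q-|\nabla Z|^2,\\
\Box\Phi^2&=6\Phi q-4k(T-t)q\leq\Phi^2+9-4k(T-t)q.
\end{align*}
Let $\lambda=k^{-1/2}$ and $j(t)=\max\{0,1-2(T-t)/\lambda\}$. Then $\int_0^Tj\,dt\leq\lambda$ and $4\lambda k(T-t)q\geq2q-2j$. Hence the nonnegative function $\Theta=e^{C_1(T-t)}(|Z|^2+\lambda\Phi^2)$ satisfies
$$\Box\Theta\leq-(q+|\nabla Z|^2)+C(\lambda+j).$$
On the other hand, \eqref{adm2}, \eqref{Qg} and \eqref{BoxZ} give
$$|\Box(\Phi-\phi)|\leq C(1+|x|)(q+|\nabla Z|)\leq\lambda^{-1/2}(q+|\nabla Z|^2)+C\lambda^{1/2}(1+|x|^2).$$
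Thus the functions $\Psi_\pm=\pm(\Phi-\phi)+\lambda^{-1/2}\Theta$ satisfy
$$\Box\Psi_\pm\leq C\lambda^{1/2}(1+|x|^2)+C\lambda^{-1/2}j(t),\qquad\Psi_\pm|_{t=0}\leq C\lambda^{1/2}(1+|x|^2)^2.$$
Since $0\leq Q\leq I$, the function $W=e^{C_2t}(1+|x|^2)^2$ satisfies $\Box W\geq W$ for a large absolute constant $C_2$. The maximum principle on $S^n$ now yields
$$\Psi_\pm\leq C\lambda^{1/2}W+C\lambda^{-1/2}\int_0^tj\leq C\lambda^{1/2}(1+|x|^2)^2.$$
As $\Theta\geq0$, the second assertion follows.
\end{proof}

By Lemma \ref{reduction}, the orbits are smaller where $\phi$ is larger. To produce a neck, we construct a flat surface along whose flow the function $\frac12|p|^2$ develops a ridge between two lower points. The pinching condition limits the time available for this, as expressed in (1) below.

\begin{lem}\label{surface}
There exist $T>0$, $\kappa\in(0,1)$ and an admissible pair $(U,\phi)$ with $l=4$ such that the following hold.
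\begin{itemize}
\item[(1)] The graph of $U(\cdot,0)$ is the image of an isometric embedding $X:\R^2\to\R^6$ of the Euclidean plane with $2T|\Delta X|^2\leq1-\kappa$. At the point $X(p)$, the function $\phi(\cdot,0)$ has the value $\frac12|p|^2$.
\item[(2)] $0\leq\phi((0,\pm1),T)<\min_{x_1}\phi((x_1,0),T)$.
\end{itemize}
\end{lem}
\begin{proof}
We use two parameters. First $\omega\in(0,\frac14]$ will be fixed, and then $\delta>0$ will be taken small. In Steps 2 and 4, the constants $C$ and those implicit in $O(\cdot)$ depend only on $\omega$. Put $T=\frac12(1-3\delta^2)$.

\emph{Step 1: the pair.} Write $x=(\delta^2\theta,y)$ and set
$$U=\big(r_1(y,t)e^{i\theta},\,3r_2(y,t)e^{i\theta/3}\big)\in\mathbb C^2,\qquad\phi=\tfrac12\theta^2+\psi(y,t),$$
with $r_1,r_2$ real. The metric of the graph is $G\,d\theta^2+a^{-1}dy^2$, where
$$G=\delta^4+r_1^2+r_2^2,\qquad a=\big(1+(\partial_yr_1)^2+9(\partial_yr_2)^2\big)^{-1}\in(0,1].$$
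With $\mathcal L=\partial_t-a\,\partial_y^2$, the equations \eqref{adm1} become
\begin{equation}\label{system}
\mathcal Lr_1=-\frac{r_1}G,\qquad\mathcal Lr_2=-\frac{r_2}{9G},\qquad\mathcal L\psi=\frac1G.
\end{equation}
At $t=0$ we prescribe
$$r_2=\delta\,\frac{\sin\omega y}\omega,\qquad r_1=\sqrt{1-\delta^4-r_2^2},\qquad\psi=\tfrac12s^2,\quad\mbox{where } s(y)=\int_0^ya(\cdot,0)^{-1/2}.$$

The first two equations form a system $u_t=u_{yy}/(1+|u_y|^2)+N(u)$ for the periodic function $u=(r_1,3r_2)$. Since $G\geq\delta^4$, the map $N$ is smooth and bounded with bounded derivative. Differentiating gives $\partial_tu_y=\partial_y(a\,\partial_yu_y)+DN(u)u_y$. The maximum principle bounds $|u|$ and $|u_y|$ on finite time intervals. The De Giorgi-Nash estimate, applied to each component of $u_y$, and the Schauder estimates then give a smooth solution on $[0,T]$.

The function $s$ is the sum of a linear function $s_0y$ and a periodic function. We may therefore solve the third equation in the form
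\begin{equation}\label{psi}
\psi=\tfrac12s_0^2y^2+y\psi_1+\psi_0,\qquad\mathcal L\psi_1=0,\qquad\mathcal L\psi_0=G^{-1}+a(s_0^2+2\partial_y\psi_1),
\end{equation}
with $\psi_0,\psi_1$ periodic in $y$. Since $|\theta|\geq|x_1|$ and $|s|\geq|y|$, the pair $(U,\phi)$ is admissible. The maximum principle gives $\psi\geq0$.

\emph{Step 2: proof of (1).} At $t=0$ we have $G=1$, so the metric is $d\theta^2+ds^2$. Let $X(\theta,s)$ be the corresponding parametrization. Then $\phi(\cdot,0)=\frac12(\theta^2+s^2)$, and
$$|X_{\theta\theta}|^2=r_1^2+\tfrac19r_2^2\leq1,\qquad|X_{\theta s}|^2\leq\delta^2+O(\delta^4),\qquad|X_{ss}|^2\leq9\omega^2\delta^2+O(\delta^4).$$
The Gauss equation gives $\langle X_{\theta\theta},X_{ss}\rangle=|X_{\theta s}|^2$. Hence $|\Delta X|^2\leq1+3\delta^2$ for small $\delta$, and (1) holds with $\kappa=9\delta^4$.

\emph{Step 3: the limit $\delta\to0$ away from $t=\frac12$.} Let $\sigma=1-2t\in[3\delta^2,1]$ and $\beta=\frac19$. Define $A$ and $V$ by
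$$r_1^2=\sigma+\delta^2A,\qquad r_2=\delta\sigma^{\beta/2}V,\qquad\mbox{so that}\quad G=\sigma+\delta^2(A+\sigma^\beta V^2+\delta^2).$$
As long as $r_1>0$, the first two equations in \eqref{system} read
\begin{equation}\label{AV}
\mathcal LA=\frac{2(\sigma^\beta V^2+\delta^2)}G-\frac{a\,\delta^2A_y^2}{2(\sigma+\delta^2A)},\qquad\mathcal LV=\beta\Big(\frac1\sigma-\frac1G\Big)V.
\end{equation}
The initial values are $V=\omega^{-1}\sin\omega y$ and $A=-V^2-\delta^2$. Fix $\tau\in(0,1)$. For $\sigma\geq\tau$, the periodic parabolic problems \eqref{AV} and \eqref{psi} depend smoothly on $\delta$, including at $\delta=0$, where $a=1$ and $G=\sigma$. By continuous dependence on parameters, as $\delta\to0$ we have, uniformly for $\sigma\geq\tau$,
\begin{equation}\label{early}
A\to A^0,\qquad V\to V^0,\qquad\frac{\psi-(\frac12y^2+t-\frac12\log\sigma)}{1+y^2}\to0.
\end{equation}
Here $V^0=e^{-\omega^2t}\omega^{-1}\sin\omega y$, and $A^0$ solves $A^0_t-A^0_{yy}=2\sigma^{\beta-1}(V^0)^2$ with initial value $-(V^0)^2$.

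By Duhamel's formula, as $t\to\frac12$ the function $A^0$ converges uniformly to the even trigonometric polynomial
$$\overline A(y)=-\Gamma(y,1)+\int_0^1\sigma^{\beta-1}\Gamma(y,\sigma)\,d\sigma,\qquad \Gamma(y,\sigma)=e^{-\omega^2(1-\sigma)}\,\frac{1-e^{-2\omega^2\sigma}\cos2\omega y}{2\omega^2}.$$
Since $\Gamma\geq0$, $\partial_\sigma\Gamma\leq1$ and $\sigma^{\beta-1}\geq1$, we have $\overline A\geq-\frac12$. As $\omega\to0$, we have $\Gamma\to y^2+\sigma$, and so $\overline A(y)\to8y^2-\frac1{10}$. Because $10.9/2.9>e$, we can fix $\omega$ so that
\begin{equation}\label{gap}
\log\frac{3+\overline A(\pm1)}{3+\overline A(0)}>1.
\end{equation}

\emph{Step 4: the final time interval.} Let $0<\eta<\frac1{10}$. We choose $\tau\leq\eta$ small depending on $\eta$, and then $\delta$ small depending on $\tau$. By \eqref{early}, we may assume that $|A-\overline A|\leq\eta$ and $|V|\leq\omega^{-1}+1$ at $\sigma=\tau$. Consider the maximal subsequent time interval in $[0,T]$ on which
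\begin{equation}\label{boot}
|A-\overline A|\leq\tfrac12,\qquad\sigma^\beta V^2\leq1.
\end{equation}
On this interval $G\geq\sigma+\delta^2A\geq\frac23\sigma$ and $|G-\sigma|\leq C\delta^2$. Hence $|\sigma^{-1}-G^{-1}|\leq C\delta^2\sigma^{-2}$. Since
\begin{equation}\label{int}
\int_0^T\delta^2\sigma^{-2}dt\leq\tfrac16,
\end{equation}
the maximum principle and \eqref{AV} give $|V|\leq C$.

At a spatial extremum of $A-\overline A$ we have $A_y=\overline A_y$. At such a point \eqref{AV} and $\delta^2\leq\sigma$ give $|\mathcal L(A-\overline A)|\leq C\sigma^{\beta-1}$. The maximum principle yields $|A-\overline A|\leq\eta+C\tau^\beta$. For small $\tau$ we thus have $|A-\overline A|\leq2\eta$ and $\sigma^\beta V^2\leq\eta$. These inequalities strictly improve \eqref{boot}, so they hold up to $t=T$.

For $3\delta^2\leq\sigma\leq\tau$, put
$$\overline G=\sigma+\delta^2\overline A\geq\tfrac56\sigma,\qquad\overline\psi=\tfrac12(y^2+1)-\tfrac12\log\overline G.$$
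Then $|G-\overline G|\leq4\eta\delta^2$, $\overline\psi_t=1/\overline G$ and $|\overline\psi_{yy}|\leq C$. Therefore
$$|\mathcal L(\psi-\overline\psi)|\leq C+C\eta\,\delta^2\sigma^{-2}.$$
By \eqref{int} and $\tau\leq\eta$, the time integral of the right side over this interval is at most $C\eta$. By \eqref{early}, we have $|\psi-\overline\psi|\leq\eta(1+y^2)$ at $\sigma=\tau$ if $\delta$ is small. Also $\mathcal L(1+y^2+2t)\geq0$. The maximum principle for functions of polynomial growth now gives
$$|\psi-\overline\psi|\leq C\eta(1+y^2)\quad\mbox{at }t=T.$$
Finally,
$$\overline\psi(0,T)-\overline\psi(\pm1,T)=\frac12\Big(\log\frac{3+\overline A(\pm1)}{3+\overline A(0)}-1\Big)$$
is positive by \eqref{gap} and depends only on $\omega$. For small $\eta$ we conclude that $\psi(\pm1,T)<\psi(0,T)$, which proves (2).
\end{proof}

\section{Proof of Theorems}\label{sec3}

\subsection{Proof of Theorem \ref{ThmA}}
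\begin{proof}
As explained in Section \ref{sec2}, we may assume that $c=0$.

First, we prove the volume bound. Let $\varphi$ be a first nonconstant eigenfunction, normalized so that $\psi=|\nabla\varphi|$ has $\int\psi^2=1$. Bochner's formula and \eqref{Pinch} give
$$\int_M\big(|\nabla\psi|^2+\eps H^2\psi^2\big)\leq\int_M\big(|\nabla^2\varphi|^2+\Ric(\nabla\varphi,\nabla\varphi)\big)=\lambda_1.$$
By Jensen's inequality, $\int\psi^2\log\psi^2\geq-\log\Vol(M)$. Lemma \ref{LS} with $t=D^2$ and Lemma \ref{heat} (5) now yield
$$\log\frac{D^n}{\Vol(M)}\leq\Big(4+\frac{n^2}\eps\Big)\lambda_1D^2\leq C.$$
This is the first inequality in \eqref{Holder}. By Lemma \ref{heat} (2), it implies $h\geq-C$ at $t=D^2$. Hence, for every pole $x$,
\begin{equation}\label{wD}
w(D^2)\leq C.
\end{equation}

Next, we show that $P$ has small mean oscillation on all balls below a definite scale. As in Cheeger-Colding theory \cite{CC96}, we work at scales where a monotone quantity hardly changes. Let $0<\eta\leq E_0$, and suppose that $w(t_0)\geq\eta$ for some $t_0\leq D^2$. Since $w$ is nondecreasing, Lemma \ref{entropy} gives
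$$t\,w'(t)\geq\min\{E_0,(\eta/C)^{10}\}\quad\mbox{for }t_0\leq t\leq D^2.$$
Integrating and using \eqref{wD}, we obtain an upper bound for $\log(D^2/t_0)$. Thus there is $\tau=\tau(n,\eps,\eta)\in(0,\frac12)$ such that $w(t)<\eta$ for all $t\leq3\tau^2D^2$.

If $r\leq\tau D$, then $\int_{r^2}^{3r^2}E(t)\,dt/t<\eta$, and so $E(t)<\eta$ for some $t\in[r^2,3r^2]$. For this $t$, Lemma \ref{heat} (3) gives $K_t\geq C^{-1}r^{-n}$ on the geodesic ball $B(x,r)$. By Lemma \ref{entropy}, there is a constant matrix $\overline P$, depending on $x$ and $r$, with
\begin{equation}\label{BMO}
r^{-n}\int_{B(x,r)}|P-\overline P|^2\leq C\eta^{1/10}\qquad(x\in M,\ r\leq\tau D).
\end{equation}

We now pass from mean oscillation to oscillation. Let
$$\osc(r):=\max\{|P(x)-P(y)|:d(x,y)\leq r\}.$$
This function is continuous, nondecreasing and subadditive. A height function in a direction tangent at $x$ has a critical point, so $\osc(D)\geq1$. Let $\delta_0$ be as in Lemma \ref{graph}, decreased if necessary below a small absolute constant. Choose $r>0$ with $\osc(r)=\delta_0$.

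Fix $x\in M$ and let $\pi_x=P(x)(f-f(x))$. On $B(x,r)$ we have $(1-\delta_0)|Y|\leq|d\pi_x(Y)|\leq|Y|$ for all tangent vectors $Y$. Lifting radial segments, we obtain a branch of $\pi_x^{-1}$ on the ball $B_{r/2}$ of the tangent space, with image in $B(x,r)$. By uniqueness of lifts, every point within distance $r/8$ of $x$ lies in the image of $\overline B_{r/8}$. In this chart $f$ is the graph of a map $u$.

If $\theta_i$ are the principal angles between the tangent spaces at $x$ and $y$, then $|P(x)-P(y)|^2=2\sum\sin^2\theta_i$ and $|Du|^2=\sum\tan^2\theta_i$. Hence $|Du|\leq\delta_0$. Moreover,
$$P=\begin{pmatrix}I\\Du\end{pmatrix}(I+Du^\top Du)^{-1}\begin{pmatrix}I&Du^\top\end{pmatrix}.$$
The differential of $Du\mapsto P$ at $0$ is $\sqrt2$ times an isometry. So this map is bi-Lipschitz on $\{|Du|\leq\delta_0\}$, with absolute constants.

Suppose that $r\leq\tau D$, and let $L$ be the mean of $Du$ over $B_{r/2}$. Writing variances as double integrals, we deduce from \eqref{BMO} that
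$$r^{-n}\int_{B_{r/2}}|Du-L|^2\leq C\eta^{1/10}.$$
Lemma \ref{graph} then gives $|P(x)-P(y)|\leq C\eta^{1/20}$ whenever $d(x,y)\leq r/8$. Since $x$ was arbitrary,
$$\delta_0=\osc(r)\leq8\osc(r/8)\leq C\eta^{1/20}.$$
We fix $\eta=\eta(n,\eps)$ so small that this is impossible. It follows that $r>\tau D$, where $\tau$ now depends only on $n$ and $\eps$. Lemma \ref{graph} with $L=0$ gives the second inequality in \eqref{Holder} for $d(x,y)\leq r/8$. For larger distances it follows from $|P|^2=n$.

Finally, rescale so that $D=1$, and restrict the graph charts to $B_{\tau/8}$. In these charts $g_{ij}=\delta_{ij}+\langle u_i,u_j\rangle$, and each transition map is the composition of $(\operatorname{id},u)$ with an affine orthogonal projection. By Lemma \ref{graph}, the hypotheses of Lemma \ref{CG} hold with constants depending only on $n$ and $\eps$. This proves the finiteness assertion.
\end{proof}

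\subsection{Proof of Corollary \ref{CorA}}
\begin{proof}
If $M$ carries a metric with $\Ric>0$, embed it isometrically in a Euclidean space by Nash's theorem. By compactness, \eqref{Pinch} holds for some $\eps>0$. For the second assertion, Theorem \ref{ThmA} shows that for each $\eps>0$ only finitely many $M_i$ have $\eps(M_i)>\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmB}}
\begin{proof}
Fix $T$, $\kappa$, $U$, $\phi$ and $X$ as in Lemma \ref{surface}. They do not depend on $n$. Put $k=n-2$ and $R^2=2kT$.

Case (1): $c=0$. On the round sphere $S^n(R)\subset\R^2\times\R^{k+1}$, define
$$f(p,\xi)=(X(p),\xi)\in\R^6\times\R^{k+1}=\R^{n+5}.$$
This is an isometric embedding, so $\Ric=(n-1)R^{-2}$. Choose an orthonormal basis $e_1,e_2$ of $\R^2$ with $p=|p|e_1$. The trace of the second fundamental form of $f$ is the orthogonal sum of a vector of length $n/R$ and the vector $(1-|p|^2R^{-2})X_{11}+X_{22}$. Since $\langle X_{11},X_{22}\rangle=|X_{12}|^2\geq0$, the latter has length at most $|\Delta X|$. By Lemma \ref{surface} (1),
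$$R^2H^2\leq1+\frac{(1-\kappa)k}{n^2}<1+\frac{1-\kappa}n.$$
Hence $(n-2+\kappa)R^2H^2<n-1$, which is the required pinching.

Let $f_t=(x,z,\xi)$, $0\leq t<T_{\max}$, be the maximal smooth mean curvature flow starting at $f$. By uniqueness it is $O(k+1)$-equivariant. At $t=0$ we have $Z=0$ and $\Phi=\frac12(R^2-|\xi|^2)=\frac12|p|^2=\phi$. So Lemma \ref{reduction} applies. Let $x_\pm=(0,\pm1)$. By Lemma \ref{surface} (2), we can fix $\ell>0$, independent of $n$, with
\begin{equation}\label{level}
\phi(x_\pm,T)<\ell<\min_{x_1}\phi((x_1,0),T).
\end{equation}
Set $T_k=T-\ell/k$. Below, $o(1)$ denotes quantities that tend to $0$ as $k\to\infty$.

We claim that for large $k$ the map $\Pi_t=(x,\xi):S^n\to\R^{n+1}$ omits the two points $(x_\pm,0)$ for all $t\leq T_k$ with $t<T_{\max}$. Indeed, at a preimage of one of them we would have $\Phi=k(T-t)\geq\ell$, while Lemma \ref{reduction} gives $\Phi=\phi(x_\pm,t)+o(1)$. In particular $k(T-t)$ would be bounded, so $t=T-o(1)$. Then $\ell\leq\phi(x_\pm,T)+o(1)$, contradicting \eqref{level}.

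The map $\Pi_0$ is the restriction to $S^n(R)$ of a diffeomorphism of $\R^{n+1}$. For large $k$, the preimages of $(x_\pm,0)$ under this diffeomorphism lie inside the sphere. By the claim, $\Pi_t$ therefore has nonzero winding number about both points, and both lie in the convex hull of its image. Consequently
\begin{equation}\label{wide}
\min_{S^n}x_2\leq-1,\qquad\max_{S^n}x_2\geq1\qquad\mbox{for }t\leq T_k,\ t<T_{\max}.
\end{equation}

Suppose that $T_{\max}>T_k$. By \eqref{wide} and connectedness, at time $T_k$ there is a point with $x_2=0$. At this point $\frac12|x|^2\leq\Phi\leq k(T-T_k)=\ell$, so $x$ lies in a fixed compact set. Lemma \ref{reduction} gives
$$\ell\geq\Phi=\phi((x_1,0),T_k)+o(1)=\phi((x_1,0),T)+o(1),$$
which contradicts \eqref{level} for large $k$. Thus $T_{\max}\leq T_k$. By \eqref{wide}, the image $f_t(S^n)$ has diameter at least $2$ for all $t<T_{\max}$.

Case (2): $c>0$. Fix a large $n$, let $f$ be as above, and consider
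$$f^b=\big(f,\sqrt{b^2-|f|^2}\big):S^n\to S^{n+5}(b)\subset\R^{n+6}.$$
As $b\to\infty$, the maps $f^b-(0,b)$ converge smoothly to $(f,0)$. The squared Euclidean mean curvature of $f^b$ is $b^{-2}+H^2$, where $H$ is its mean curvature in the sphere. So the strict pinching inequality holds in $S^{n+5}(b)$ for large $b$.

The pair $((U,b),\phi)$ is admissible with the same $T$ and $C_0$. For large $b$, the initial error satisfies $|Z|^2\leq k^{-1/2}$. Hence the argument of Case (1) applies to the Euclidean flow of $f^b$, with the same $n_0$. This flow stays on the spheres of radius $\sqrt{b^2-2nt}$. After radial projection and a change of the time variable, it is the mean curvature flow of $f^b$ in $S^{n+5}(b)$. If $b^2>4nT$, the factors involved are bounded above and below on $[0,T]$. Thus the spherical flow also becomes singular in finite time, with diameter bounded away from zero. Rescaling $S^{n+5}(b)$ to have curvature $c$ completes the proof.
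\end{proof}

\end{document}
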